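\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Smaller Garden-Hose Protocols for Majority and for Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Distributed Majority function has garden-hose complexity at most
$n\log^2 n\cdot 2^{O(\log^* n)}/\log\log n$, which is $o(n\log^2 n)$.
Klauck and Podder gave the bound $O(n\log^3 n)$, and the best bound that we can derive from other earlier work improves on theirs only by powers of $\log\log n$.
Our construction also yields switching networks of size $n\log^2 n\cdot 2^{O(\log^* n)}$ for all threshold and mod functions.
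In addition we simulate formulae of size $s$ with arbitrary fan-in 2 gates by garden-hose protocols of size $O(s)$, where the previous bound was $O(s^{1+\epsilon})$.
\end{abstract}

\section{Introduction}

\subsection{Background: The Model}

The garden-hose model was introduced by Buhrman et al.~\cite{BFSS} in order to study attacks on quantum position verification. Alice holds $x$, Bob holds $y$, and a number of pipes run between them. Each of them looks at their own input and joins some of the pipe ends on their side in pairs, using hoses. Alice also attaches a tap. The side on which the water comes out is the output, and $GH(f)$ is the least number of pipes with which $f(x,y)$ can be computed in this way. A protocol with $s$ pipes gives an attack with $s$ EPR pairs on the verification scheme that is based on $f$.

Equality and Inner Product mod 2 need only $O(n)$ pipes, because they can be evaluated coordinate by coordinate with constant memory. Counting is the first task for which this fails. The standard example is Distributed Majority,
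\[DMAJ(x,y)=1\iff \textstyle\sum_{i=1}^n x_iy_i\geq n/2,\qquad x,y\in\{0,1\}^n,\]
for which the obvious protocol has quadratic size. The following is known.

\begin{itemize}
\item Klauck and Podder \cite{KP} show that $GH(DMAJ)=O(n\log^3 n)$, and that taking the majority of $k$ protocols costs a factor of $O(\log^3k)$. Their lower bound for Disjointness implies $GH(DMAJ)=\Omega(n)$.
\item Their protocol is derived from the branching program for Majority of Sinha and Thathachar \cite{ST}, which has size $O(n\log^3n/(\log\log n\log\log\log n))$.
\item Arunachalam and Podder \cite{AP} show that memoryless communication can be simulated by garden-hose protocols with constant overhead. Hence the bound of \cite{ST} holds for $GH(DMAJ)$ as well. We know of no better bound for $GH(DMAJ)$, or for switching networks computing Majority.
\item A formula of size $s$ with arbitrary fan-in 2 gates has a protocol of size $O(s^{1+\epsilon})$ for every constant $\epsilon>0$ \cite{KP}, by a result of Giel \cite{Giel}.\footnote{The introduction of \cite{KP} mentions a constant factor loss. The theorem proved there has the exponent $1+\epsilon$, and it is quoted in this form in \cite{AP}.}
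\end{itemize}

\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) is
\[GH(DMAJ)\leq \frac{n\log^2 n}{\log\log n}\cdot 2^{O(\log^* n)}.\]
This improves on all the bounds for $DMAJ$ above by a factor of at least $(\log n)^{1-o(1)}$. The same bound holds for every threshold or congruence condition on the inner product or on the Hamming distance of $x$ and $y$.

Like Sinha and Thathachar, we approach the sum in stages of increasing precision, and each stage works with the residues of the sum modulo small primes. In their program every stage has its own modular counters. We let all stages run through the {\em same} counters. A counter modulo $p$ has $p$ tracks, of which one computation uses only one, and we store the number of the stage in the choice of the track. This removes almost a full logarithm. The factor $\log\log n$ is then saved by a faster two-party implementation of a counter.

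Both steps use a register that already holds data and restore it afterwards. This idea comes from catalytic computation \cite{BCKLS}, and its use for sharing the cost of many computations from \cite{GKM,Pot}.

The first step does not depend on there being two players. It lowers the cost of composing $k$ protocols with Majority to a factor of $\log^2k\cdot 2^{O(\log^*k)}$. It also gives switching networks of size $n\log^2n\cdot2^{O(\log^*n)}$ for all threshold and mod functions. For mod functions the bound of \cite{ST} is $o(n\log^4n)$. Our programs contain directed cycles, so we do not improve the bounds of \cite{ST} for ordinary acyclic branching programs. We also observe that the exponent 2 is optimal for programs that are built from modular counters alone.

Finally we remove the $\epsilon$ from the simulation of formulae (Theorem~\ref{thm:formula}): a formula over the full binary basis costs only a constant number of pipes per leaf.

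\subsection{Organization}

Section 3 defines counting programs and turns them into protocols. Section 4 constructs the program for Majority, and Section 5 treats composition. The longer proofs are given in the appendix.

\section{Preliminaries}

\subsection{Definition of the Model}

A garden-hose protocol of size $s$ has $s$ pipes, each with one end on Alice's side and one on Bob's. Alice chooses, as a function of $x$, a partial matching on her $s$ ends and the tap. Bob chooses, as a function of $y$, a partial matching on his $s$ ends. Hoses and pipes then form a unique maximal path from the tap. The output is 0 if this path stops on Alice's side, which includes the case of an unconnected tap, and 1 otherwise.

Logarithms are binary, and $\log^*n$ is the number of logarithms needed to bring $n$ down to at most 1. We write $[k]=\{1,\ldots,k\}$, and $\|\theta\|$ for the distance from a real number $\theta$ to the nearest integer. The number $a\bmod p$ is taken in $\{0,\ldots,p-1\}$.

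\subsection{Memoryless Protocols, Formulae, Switching Networks}

\begin{definition}
A {\em memoryless protocol} has a finite set of states, each owned by Alice or by Bob, and a start state. The owner of a state decides, from that state and their own input only, either to move to some state or to halt with output 0 or 1. The protocol computes $f$ if on every input $x,y$ the walk from the start state halts with output $f(x,y)$.
\end{definition}

A garden-hose protocol of size $s$ is a memoryless protocol with $2s+1$ states, namely the tap and the pipe ends. The converse is due to Arunachalam and Podder \cite{AP}, and rests on the tree traversal of Lange, McKenzie and Tapp \cite{LMT}. The appendix contains a proof of the version we need.

\begin{lemma}[\cite{AP}]\label{lem:tour}
If $f$ has a memoryless protocol with $S$ states, then $GH(f)\leq 4S+4$.
\end{lemma}

The {\em size} of a formula is its number of leaves. A {\em switching network} is an undirected graph with two special vertices, whose edges are labeled by literals. It accepts if the edges with true labels connect the special vertices, and its size is the number of edges.

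We use the following consequence of the prime number theorem. The bound on $k$ holds because $M$ divides $\binom{2L}{L}$.

\begin{fact}\label{fact:primes}
Let $p_1,\ldots,p_k$ be the primes in $(L,2L]$ and $M$ their product. Then $M=e^{(1+o(1))L}$. In particular there is a constant $L_1\geq64$ such that $M\geq L^22^L$ and $k\leq 2L/\log L$ for all integers $L\geq L_1$.
\end{fact}

\section{Relating Counting Programs and the Garden-Hose Model}

We first describe a model that sees the input only through a single integer $X$.

\begin{definition}
A {\em wheel} of size $p$ has the set of positions $\Z_p$. On input $X$, a computation that enters the wheel at position $u$ leaves it at position $u+X$.

A {\em counting program} consists of wheels and a fixed wiring. The wiring assigns to the start, and to each position at which a wheel can be left, either a position of some wheel to be entered next, or an output bit. The program computes $F:\{0,\ldots,N\}\to\{0,1\}$ if on every input $X\in\{0,\ldots,N\}$ it reaches the output $F(X)$. Its {\em size} is the sum of the sizes of its wheels.
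\end{definition}

A computation may pass through the same wheel many times. If $p$ is prime and $\mu\not\equiv0\pmod p$, then renaming each position $u$ as $\mu u$ gives a wheel that adds $\mu X$ instead of $X$. We will also route the wiring through named intermediate points. These cost nothing, since they can be short-circuited.

For $X=\sum_ix_iy_i$ a wheel of size $p$ is easily implemented with $O(pn)$ states. The players can do better.

\begin{lemma}\label{lem:wheel}
For $p\geq64$ there is a memoryless protocol with $O(p\,(n/\log p+\log p))$ states, among them an entry state and an exit state for each $u\in\Z_p$, such that the walk from entry $u$ arrives at exit $u+\sum_{i=1}^nx_iy_i$.
\end{lemma}

The main idea is to use the leading digits of $u$ as a borrowed register, through which $\Theta(\log p)$ bits of $x$ can be shown to Bob at once. This is how Inner Product mod 2 is computed with catalytic memory \cite{PSW}. The known version over the integers \cite[Appendix C]{KKK} borrows a logarithmic number of bits per coordinate. We get by with a constant number: one borrowed bit gives the right contribution for at least half of the coordinates, and the others are corrected in geometrically cheaper rounds.

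\begin{lemma}\label{lem:sim}
Suppose that $F:\{0,\ldots,n\}\to\{0,1\}$ has a counting program of size $S$.
\begin{enumerate}
\item If all wheel sizes lie in $(L,2L]$, where $L\geq 64$, then $GH(F(\sum_ix_iy_i))=O(S\,(n/\log L+\log L))$.
\item For all Boolean functions $f_1,\ldots,f_n$ of $x,y$ we have $GH(F(\sum_if_i))=O(S\sum_i(GH(f_i)+1))$.
\item $F(z_1+\cdots+z_n)$ has a switching network of size at most $2Sn$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, replace each wheel by the protocol of Lemma~\ref{lem:wheel}, keep the wiring, and apply Lemma~\ref{lem:tour}.

For the other parts, replace a wheel of size $p$ by nodes $(i,u)\in[n]\times\Z_p$. Node $(i,u)$ reads the $i$th summand $z_i$ and continues at $(i+1,u+z_i)$, where $(n+1,u)$ stands for leaving the wheel at $u$. For part 2, substitute for each node a memoryless protocol for $f_i$ with $2GH(f_i)+1$ states and apply Lemma~\ref{lem:tour}.

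For part 3, add one node for each output and forget the directions of the $2Sn$ edges. On any input, the output nodes have no outgoing edge and every other node has exactly one outgoing edge with a true label. So a connected component contains at most one output node, and if it contains one, then all its nodes lead there. Hence the start is connected to output 1 exactly if the program accepts.
\end{proof}

\section{The Distributed Majority Function}

\subsection{A Counting Program for Majority}

Our construction is recursive, and the recursion needs a class of functions that is larger than the thresholds.

\begin{definition}
An {\em $L$-bit quotient test} is a function $X\mapsto\lfloor(aX+b)/m\rfloor\bmod2$ on $\{0,\ldots,2^L\}$, where $a,b,m$ are integers and $1\leq m\leq2^L$.
\end{definition}

For $1\leq t\leq2^L$ the threshold $X\geq t$ is the quotient test with $a=1$, $b=2^L-t$, $m=2^L$. The congruence $X\equiv t\pmod m$ is the XOR of the two tests with $a=1$ and $b\in\{-t,-t-1\}$, so three programs for quotient tests suffice to decide it.

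\begin{theorem}\label{thm:count}
For $L\geq L_1$, every $L$-bit quotient test has a counting program with at most $L\cdot2^{O(\log^*L)}$ wheels, all of whose sizes are primes in $(L,2L]$. Its size is therefore at most $L^2\cdot2^{O(\log^*L)}$.
\end{theorem}

The proof uses two lemmas. The first is a form of the approximate division of \cite{ST}. It replaces a linear function of $X$, taken modulo 2, by a small linear form in the residues of $X$.

\begin{lemma}\label{lem:linear}
Let $L\geq L_1$ and $R=L^4$, and let $p_1,\ldots,p_k$ be the primes in $(L,2L]$. For all reals $\beta,\gamma$ and integers $u_1,\ldots,u_k$ there are integers $w_0,\ldots,w_k\geq0$ such that for every $X\in\{0,\ldots,2^L\}$ the integer
\[Y=w_0+\sum_{i=1}^kw_i\cdot\big((u_i+X)\bmod p_i\big)\]
satisfies $Y\leq L^7$ and $Y/R\equiv\beta X+\gamma+\delta\pmod2$ for some $\delta$ with $|\delta|\leq4/L^2$.
\end{lemma}

With this lemma an $L$-bit quotient test reduces to $O(L/\log L)$ tasks, each of which is an $O(\log L)$-bit quotient test on such a form $Y$. The program for the smaller test has wheels of size $q=O(\log L)$. To turn one of them by $Y$ we must add multiples of the residues of $X$ to a counter $c\in\Z_q$, while remembering which task $e$ we are working on. There are only $O(L)$ pairs $(e,c)$. The second lemma shows that a constant number of wheels of size $p_i$ serves all of them.

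\begin{lemma}\label{lem:share}
Let $p$ be a prime and let $D\geq3$, $E\geq1$ be integers with $2D^2\leq p$. There are offsets $u_1,\ldots,u_E\in\Z_p$ with the following property. For every odd prime $q\leq D$ and all integers $w_1,\ldots,w_E$ there is a system of at most $9\lceil6DE/p\rceil$ wheels of size $p$, with entry and exit points named by $[E]\times\Z_q$, that on every input $X$ takes entry $(e,c)$ to exit
\[\big(e,\ c+w_e\cdot((u_e+X)\bmod p)\big).\]
\end{lemma}

The pair $(e,c)$ is encoded as a position. We add $X$, displace the position slightly by an amount that depends on where we are, and subtract $X$ again. Only the displacement survives, and it updates $c$. Note that the offsets do not depend on $q$, and that the number added is the same for all $c$. This is essential, since the small program must see the same integer $Y$ on all of its wheels.

\subsection{The Protocol}

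\begin{theorem}\label{thm:main}
The garden-hose complexity of $DMAJ$ is at most
\[\frac{n\log^2n}{\log\log n}\cdot2^{O(\log^*n)}.\]
The same bound holds for deciding $X\geq t$, and for deciding $X\equiv t\pmod m$ with $1\leq m\leq n$, where $X$ is either $\sum_ix_iy_i$ or the Hamming distance of $x$ and $y$.
\end{theorem}

\begin{proof}
For $X=\sum_i x_iy_i$ and large $n$, apply Theorem~\ref{thm:count} with $L=\lceil\log n\rceil$ and then part 1 of Lemma~\ref{lem:sim}. The Hamming distance is the inner product of the $2n$-bit strings $(x,\bar x)$ and $(\bar y,y)$, where the bar denotes bitwise complement.
\end{proof}

Part 3 of Lemma~\ref{lem:sim} gives a bound outside the two-party setting.

\begin{corollary}
Every threshold function and every mod function of $n$ bits has a switching network of size at most $n\log^2n\cdot2^{O(\log^*n)}$.
\end{corollary}

This nearly matches Lupanov's bound of $O(n\log^2n/\log\log n)$ for testing whether the sum {\em equals} a given number \cite{Lup}, where one counter per prime is enough. A better counting program cannot save much more.

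\begin{lemma}\label{lem:landau}
Every counting program that decides $X\geq n/2$ on $\{0,\ldots,n\}$ has size $\Omega(\log^2n/\log\log n)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the least common multiple of the wheel sizes. The program behaves identically on $X$ and $X+\ell$. It rejects $X=\lceil n/2\rceil-1$ and accepts all larger inputs up to $n$, so $\ell>n/2$. By Landau's theorem \cite{Lan}, positive integers with sum $S$ have least common multiple at most $e^{(1+o(1))\sqrt{S\ln S}}$.
\end{proof}

\section{Composition and Connection to Formula Size}

Theorem~\ref{thm:count} and part 2 of Lemma~\ref{lem:sim} give the following improvement of the composition bound in \cite{KP}.

\begin{theorem}\label{thm:comp}
For $k\geq2$ and all $f_1,\ldots,f_k$,
\[GH(MAJ(f_1,\ldots,f_k))\leq\log^2k\cdot2^{O(\log^*k)}\cdot\sum_i(GH(f_i)+1).\]
\end{theorem}

For gates of fan-in 2 the loss is a constant, and it is paid only once, regardless of the depth.

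\begin{theorem}\label{thm:formula}
Let $f$ be computed by a formula with arbitrary fan-in 2 gates whose $s$ leaves are labeled by functions $f_1,\ldots,f_s$ of $x,y$, not necessarily distinct. Then $GH(f)\leq4\sum_iGH(f_i)+1$.
\end{theorem}

Speelman \cite{Spe} proves this bound for the XOR of the $f_i$, and we use his four-copy construction at the leaves. A subformula is represented by the way in which it pairs up four terminals. Putting two such gadgets in series computes XOR or OR, depending only on how the terminals are numbered. Series composition is the addition of tangles of Conway \cite{Con}, of which we retain only the connectivity.

\begin{corollary}
Suppose $f$ has a formula of size $s\geq2$ with arbitrary fan-in 2 gates, in which every leaf is a function of $x$ alone or of $y$ alone. Then $GH(f)\leq8s+1$. If Majority gates of unbounded fan-in are allowed too, at most $d=O(1)$ of them on any path, then $GH(f)\leq s\log^{2d}s\cdot2^{O(\log^*s)}$.
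\end{corollary}

\begin{proof}
Each leaf has garden-hose complexity at most 2, which gives the first claim. For the second use induction on $d$. Apply Theorem~\ref{thm:comp} to the topmost Majority gates, and Theorem~\ref{thm:formula} to the part of the formula above them.
\end{proof}

Thus a lower bound of $\omega(n^2/\log n)$ on $GH(f)$ for an explicit $f$ would already beat the formula size bound of Ne\v ciporuk \cite{Nec}. Moreover, any super-linear lower bound would carry over to formulae over the full binary basis whose leaves are arbitrary functions of one player's input.

\section{Open Problems}

\begin{itemize}
\item The complexity of $DMAJ$ is still undetermined between $\Omega(n)$ and the bound of Theorem~\ref{thm:main}. Is it $O(n\log^{2-\epsilon}n)$ for some $\epsilon>0$? By Lemma~\ref{lem:landau}, improving Theorem~\ref{thm:count} alone will not give this.
\item Can the factor $2^{O(\log^*n)}$ be removed? It comes from a constant loss at each level of the recursion.
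\item Does Majority have acyclic branching programs of size $n\log^{2+o(1)}n$?
\end{itemize}

\section{Appendix}

\subsection{Memoryless Protocols to Garden-Hose}

\begin{proof}[Proof of Lemma \ref{lem:tour}]
Give each state a forwarding state owned by the other player, and add one halting state for each player. With these $2S+2$ states we may assume that Alice owns the start state $s_0$, that every move changes the owner, that Alice halts only with output 0, and that Bob halts only with output 1.

Each state $v$ gets two pipes, $\mathrm{down}(v)$ and $\mathrm{up}(v)$. Their ends on the side of the owner of $v$ are the {\em top} ends, and the others are the {\em bottom} ends. The {\em children} of $v$ are the states $u_1,\ldots,u_d$ whose successor is $v$. They belong to the other player, who therefore knows them and connects
\begin{itemize}
\item the bottom of $\mathrm{down}(v)$ to the top of $\mathrm{down}(u_1)$,
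\item the top of $\mathrm{up}(u_i)$ to the top of $\mathrm{down}(u_{i+1})$ for $i<d$,
\item the top of $\mathrm{up}(u_d)$ to the bottom of $\mathrm{up}(v)$.
\end{itemize}
If $d=0$, the two bottom ends of $v$ are connected to each other instead. No end is used twice, and the top ends of a halting state stay open. Finally Alice takes the hose off the top of $\mathrm{up}(s_0)$ and puts it on the tap. If she halts at $s_0$, there is no such hose and the output is 0, as required.

Fix $x,y$ and let $z$ be the state at which the walk halts. The states that lead to $z$ form a tree with root $z$. If the subtree of $v$ does not contain $s_0$, then by induction on its height, water that enters the top of $\mathrm{down}(v)$ comes out at the top of $\mathrm{up}(v)$.

Now let $u\neq z$ be a state on the walk, with successor $v$. Consider water that leaves the top of $\mathrm{up}(u)$, or the tap if $u=s_0$. It runs through the subtrees of the later siblings of $u$, which do not contain $s_0$, and comes out at the top of $\mathrm{up}(v)$. So the water follows the walk and spills at the top of $\mathrm{up}(z)$, on the side of the owner of $z$.
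\end{proof}

\subsection{A Wheel for Two Players}

\begin{proof}[Proof of Lemma \ref{lem:wheel}]
Let $b=\lfloor(\log p)/6\rfloor$ and cut the coordinates into $\lceil n/b^2\rceil$ blocks of at most $b^2$ coordinates. We show how to add the inner product of one block to $u\in\Z_p$ using $O(b)$ layers of $O(p)$ states each. Concatenating the blocks then gives $O(p(n/b+b))$ states.

\medskip\noindent{\em The encoding.}
Let $T=\lceil\log b\rceil$ and $b_t=\lceil b/(t+1)^2\rceil$ for $0\leq t<T$. Then $\sum_tb_t\leq2b+T\leq3b$. Let $H_t$ be the set of strings in $\{0,1\}^{b_t}$ with at most $b_t/2$ ones. It contains at least half of all strings. Put $H=H_0\times\cdots\times H_{T-1}$ and $V=\lceil p/|H|\rceil$. Since $|H|\leq2^{3b}$ and $p\geq2^{6b}$, we have $V\geq2^{3b}\geq b^3$ and $|H|V\leq2p$.

Fix a bijection $\nu:H\to\{0,\ldots,|H|-1\}$ and write $u=\nu(\rho)V+v$ with $\rho=(\rho_0,\ldots,\rho_{T-1})\in H$ and $0\leq v<V$. The players will add the inner product of the block to the integer $v$ and restore $\rho$. The result is then $(\nu(\rho)V+v)\bmod p$.

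\medskip\noindent{\em The decomposition.}
Let $I_0$ be the block. For $t<T$, cut $I_t$, in increasing order, into chunks of $b_t$ coordinates, of which the last may be shorter. If $i$ is the $l$th coordinate of its chunk, let $\sigma_{t,i}$ be the $l$th bit of $\rho_t$. Put $I_{t+1}=\{i\in I_t:\sigma_{t,i}=1\}$. The set $I_t$ and its chunks depend only on $\rho_0,\ldots,\rho_{t-1}$.

Each chunk passes at most $b_t/2$ coordinates on, so $|I_{t+1}|\leq(|I_t|+b)/2$. By induction $|I_t|\leq b^2/2^t+b$. Hence $|I_T|\leq2b$, and for every $\rho$ the number of chunks of $I_t$ is at most
\[n_t=\lfloor(b/2^t+1)(t+1)^2\rfloor+1,\qquad\text{where}\quad\sum_{t<T}n_t=O(b+T^3)=O(b).\]
All bits $\sigma,\xi$ satisfy $\xi=((\sigma\oplus\xi)-\sigma)+2\sigma\xi$. Applying this with $\xi=x_i$ at each level gives
\begin{equation}\label{eq:levels}
\sum_{i\in I_0}x_iy_i=\sum_{t<T}2^t\sum_{i\in I_t}\big((\sigma_{t,i}\oplus x_i)-\sigma_{t,i}\big)y_i+2^T\sum_{i\in I_T}x_iy_i.
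\end{equation}

\medskip\noindent{\em The protocol.}
For each $t<T$ and $j\in[n_t]$ there are four layers, which handle the $j$th chunk $K$ of $I_t$. They do nothing if there is no such chunk.
\begin{enumerate}
\item Alice XORs the bits $x_i$, $i\in K$, onto the first $|K|$ bits of $\rho_t$.
\item Bob adds $2^t\sum_{i\in K}(\sigma_{t,i}\oplus x_i)y_i$ to $v$. He reads the bits $\sigma_{t,i}\oplus x_i$ from the state.
\item Alice repeats step 1, which restores $\rho_t$.
\item Bob subtracts $2^t\sum_{i\in K}\sigma_{t,i}y_i$ from $v$.
\end{enumerate}
Both players can find $K$ from the state, because $\rho_0,\ldots,\rho_{t-1}$ are not touched. After that come $2b$ pairs of layers. In the $j$th pair, if $I_T$ has a $j$th element $i$, Alice appends $x_i$ to the state, and Bob removes it and adds $2^Tx_iy_i$ to $v$. By (\ref{eq:levels}) the total added to $v$ is correct.

There are $O(b)$ layers, and each changes $v$ by at most $2b^2$. So $v$ stays in a fixed interval of length $V+O(b^3)=O(V)$. In a given layer, either one specified $\rho_t$ may lie outside $H_t$, or there may be one appended bit, but not both. Thus a layer has at most $2|H|\cdot O(V)=O(p)$ states.
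\end{proof}

\subsection{Approximation by Residues}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Let $M=\prod_ip_i$ and choose an integer $A$ with $|2A/M-\beta|\leq1/M$. By Fact~\ref{fact:primes}, $2AX/M$ differs from $\beta X$ by at most $1/L^2$. By the Chinese remainder theorem there are integers $a_i$ with $A/M\equiv\sum_ia_i/p_i\pmod1$. Write $r_i=(u_i+X)\bmod p_i$. Since $X\equiv r_i-u_i\pmod{p_i}$,
\[\frac{2AX}{M}+\gamma\equiv\gamma'+\sum_i\frac{2a_i}{p_i}\,r_i\pmod2,\qquad\text{where}\quad\gamma'=\gamma-\sum_i\frac{2a_iu_i}{p_i}.\]
The $r_i$ are integers, so we may reduce $\gamma'$ and the coefficients $2a_i/p_i$ modulo 2 into $[0,2)$. Round the results down to multiples $w_0/R$ and $w_i/R$ of $1/R$. As $k\leq L$, we have $1+\sum_ir_i\leq3L^2$. Therefore the rounding error is at most $3L^2/R=3/L^2$, and $Y\leq2R\cdot3L^2\leq L^7$.
\end{proof}

\subsection{Sharing Wheels}

\begin{proof}[Proof of Lemma \ref{lem:share}]
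Divide $[E]$ into at most $\lceil6DE/p\rceil$ groups of size at most $g=\lceil p/(6D)\rceil$. Each group gets nine wheels of its own. From now on we consider one group.

\medskip\noindent{\em The offsets.}
Choose the $u_e$ one after the other, so that for $e\neq e'$, modulo $p$,
\[u_e-u_{e'}\notin\{-(2D-1),\ldots,2D-1\}\quad\text{and}\quad D(u_e-u_{e'})\notin\{-(D-1),\ldots,D-1\}.\]
Since $D$ is invertible modulo $p$, each earlier offset rules out fewer than $6D$ values. As $6D(g-1)<p$, a choice is always possible. It does not involve $q$ or the weights. Now the position $u_e+c$ determines $(e,c)$ for $0\leq c<2D$, and the position $Du_e+c$ determines $(e,c)$ for $0\leq c<D$.

Write $r=(u_e+X)\bmod p$. We first build a system that takes $(e,c)$, with $0\leq c<q$, to $(e,(2c+r)\bmod q)$. Let $\varepsilon=1$ if $r+c\geq p$, and $\varepsilon=0$ otherwise. The first two steps find $\varepsilon$. Positions at which a wheel is never left are wired arbitrarily.

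\medskip\noindent{\em Step 1.}
Enter a wheel $A$ that adds $X$ at position $u_e+c$. It is left at $v=r+c-\varepsilon p$. Continue at position $v$ of a wheel $A_1$ if $v<D$, and of a wheel $A_0$ otherwise. Both add $-X$, so they are left at $u_e+c$, and the wiring knows $(e,c)$ again. If $\varepsilon=1$, then $v<c<D$. So on leaving $A_0$ we know that $\varepsilon=0$, and go to step 3. On leaving $A_1$ we go to step 2.

\medskip\noindent{\em Step 2.}
Enter a wheel $B$ that adds $DX$ at position $Du_e+c$. It is left at $v'=(Dr+c)\bmod p$.
\begin{itemize}
\item If $\varepsilon=0$, then $r\leq v<D$, and so $v'=Dr+c<D^2$.
\item If $\varepsilon=1$, then $r=p-s$ with $1\leq s\leq c<D$. Hence $-D^2<c-Ds<0$, and $v'=p+c-Ds>p-D^2\geq D^2$.
\end{itemize}
Thus $v'$ reveals $\varepsilon$. Continue at position $v'$ of $B_\varepsilon$, one of two wheels that add $-DX$. It is left at $Du_e+c$, and now the wiring knows $e$, $c$ and $\varepsilon$.

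\medskip\noindent{\em Step 3.}
Enter $C_\varepsilon$, one of two wheels that add $X$, at position $u_e+c$. It is left at $v$. The number
\[\Delta=(v+\varepsilon p)\bmod q=(r+c)\bmod q\]
depends only on the wheel and on $v$. So the wiring can continue at position $v+\Delta$ of a wheel $C'$ that adds $-X$. This wheel is left at $u_e+c+\Delta$. Since $0\leq c+\Delta<2D$, that position determines $e$ and $c+\Delta$, and $c+\Delta\equiv2c+r\pmod q$.

\medskip
The nine wheels are $A,A_0,A_1,B,B_0,B_1,C_0,C_1,C'$. It remains to bring in the weights, which takes only wiring. If $q$ divides $w_e$, connect entry $(e,c_0)$ directly to exit $(e,c_0)$. Otherwise run the three steps with $c=(2w_e)^{-1}c_0\bmod q$ and multiply the result by $w_e$. This gives $w_e(2c+r)\equiv c_0+w_er\pmod q$.
\end{proof}

\subsection{A Counting Program for Quotient Tests}

\begin{proof}[Proof of Theorem \ref{thm:count}]
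For $L\geq L_1$ let $W(L)$ be the least number such that every $L$-bit quotient test has a counting program with at most $W(L)$ wheels, all with prime sizes in $(L,2L]$. This number is finite. Indeed, by Fact~\ref{fact:primes} the residues modulo these primes determine $X$, so a decision tree on the residues, with one wheel per inner node, computes any function of $X$.

Put $L'=\lceil7\log L\rceil$ and $D=2L'$. Let $L_0\geq L_1$ be a constant such that $L_1\leq L'<L$ and $2D^2\leq L$ for all $L\geq L_0$. We show that for $L\geq L_0$ and an absolute constant $C$,
\begin{equation}\label{eq:rec}
W(L)\leq C\cdot\frac{L}{\log L}\cdot W(L').
\end{equation}
Since $L'\leq8\log L$, this gives $W(L)/L\leq8C\cdot W(L')/L'$. After $O(\log^*L)$ iterations the argument lies in $[L_1,L_0)$, where $W$ is bounded, and the theorem follows.

\medskip\noindent{\em The stages.}
Fix a test with parameters $a,b,m$ and put $\theta=(aX+b+\frac12)/m$. We must find the parity of $\lfloor\theta\rfloor$, and we know that $\|\theta\|\geq1/(2m)\geq2^{-L-1}$. Let $B$ be the odd number in $\{L,L+1\}$, and let $\eta=1/(4B)$ and $\theta_j=B^j\theta$.

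Stage $j=0,1,\ldots$ obtains the parities of $\lfloor\varphi^-\rfloor$ and $\lfloor\varphi^+\rfloor$ for some reals
\begin{equation}\label{eq:phi}
\varphi^-\in[\theta_j-2\eta,\theta_j],\qquad\varphi^+\in[\theta_j,\theta_j+2\eta].
\end{equation}
If the two parities agree, it outputs their common value. Otherwise stage $j+1$ begins.

We claim that whenever stage $j$ is reached,
\[\lfloor\theta_j\rfloor\equiv\lfloor\theta\rfloor\pmod2\qquad\text{and}\qquad\|\theta_j\|=B^j\|\theta\|.\]
This is clear for $j=0$. Suppose it holds for $j$ and the parities differ. Then there is an integer $z$ in $(\varphi^-,\varphi^+]$, so $\theta_j=z+\xi$ with $|\xi|\leq2\eta=1/(2B)$. Hence $\theta_{j+1}=Bz+B\xi$ with $|B\xi|\leq1/2$, and $\|\theta_{j+1}\|=B\|\theta_j\|$. Moreover $\lfloor B\xi\rfloor=\lfloor\xi\rfloor$ and $B$ is odd, so the parity of the floor is preserved. This proves the claim.

If the parities agree in stage $j$, then the two floors are equal, because $\varphi^+-\varphi^-<1$. They then equal $\lfloor\theta_j\rfloor$, and the output is correct. If stage $j$ is reached, then $B^j2^{-L-1}\leq\|\theta_j\|\leq1/2$, so $j\leq L/\log L$. Hence $J=\lfloor L/\log L\rfloor+1$ stages suffice.

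\medskip\noindent{\em The tasks.}
Stage $j$ has three {\em tasks}. One of them finds the parity for $\varphi^-$. The other two find the parity for $\varphi^+$, one for each possible outcome of the first. So there are $E=3J$ tasks, and a task together with its outcome determines the next task or the output.

Let $p_1,\ldots,p_k$ be the primes in $(L,2L]$. For each $i$ let $u_{1,i},\ldots,u_{E,i}$ be the offsets of Lemma~\ref{lem:share} for $p_i$, $D$ and $E$. For a task $e$ of stage $j$, define $\beta,\gamma$ by $\beta X+\gamma=\theta_j-\eta$ if the task concerns $\varphi^-$, and by $\beta X+\gamma=\theta_j+\eta$ otherwise. Lemma~\ref{lem:linear}, applied to $\beta,\gamma$ and $u_{e,1},\ldots,u_{e,k}$, gives a form
\[Y_e=w_{e,0}+\sum_{i=1}^kw_{e,i}\cdot\big((u_{e,i}+X)\bmod p_i\big)\in\{0,\ldots,2^{L'}\}.\]
Since $4/L^2\leq\eta$, the number $Y_e/R$ is congruent modulo 2 to a real $\varphi^-$ or $\varphi^+$ that satisfies (\ref{eq:phi}). Task $e$ is therefore solved by computing $\lfloor Y_e/R\rfloor\bmod2$.

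\medskip\noindent{\em The program.}
The function $Y\mapsto\lfloor Y/R\rfloor\bmod2$ is an $L'$-bit quotient test, and it is the same for all tasks. Let $\Pi$ be a counting program for it with at most $W(L')$ wheels, whose sizes are odd primes not exceeding $D$.

Consider a wheel of $\Pi$, of size $q$. For each $i\in[k]$ take the system of Lemma~\ref{lem:share} for $p_i$, $q$ and the weights $w_{1,i},\ldots,w_{E,i}$. Connect these $k$ systems in series, and let the wiring add $w_{e,0}$ at the end. The resulting chain takes $(e,c)$ to $(e,c+Y_e)$ for all $e\in[E]$ and $c\in\Z_q$. The integer $Y_e$ is the same for all wheels of $\Pi$, because the offsets do not depend on $q$.

Build one chain for each wheel of $\Pi$, and wire the chains as the wheels are wired in $\Pi$, leaving $e$ unchanged. Started with task $e$, this system behaves exactly like $\Pi$ on input $Y_e$. Where $\Pi$ would give an output, we return to the start of $\Pi$ with the next task, or give the final output. The computation begins with the first task of stage 0.

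This program computes the given test, and all its wheels have sizes among the $p_i$. Their number is at most $9\lceil6DE/L\rceil\cdot k\cdot W(L')$. Since $DE=O(L)$ and $k\leq2L/\log L$, we obtain (\ref{eq:rec}).
\end{proof}

\subsection{Formulae to Garden-Hose}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
A {\em switch} consists of pipes, four terminals $1,2,3,4$ on Alice's side, and hoses chosen by the players from their own inputs, such that on every input the terminals are joined in pairs by two paths. Write $P_j$, for $j\in\{2,3,4\}$, for the pairing in which terminal 1 is joined to terminal $j$. A switch {\em represents} a function $h$ if there are $j_0\neq j_1$ such that its pairing on input $x,y$ is $P_{j_{h(x,y)}}$.

Renumbering the terminals $2,3,4$ permutes the three pairings in any way we like. So $(j_0,j_1)$ can be chosen freely, and a switch that represents $h$ also represents $\neg h$.

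\medskip\noindent{\em Leaves.}
Take four copies of an optimal protocol for $f_i$, and use their taps as the terminals. For every end that she leaves open, including an unconnected tap, Alice joins its copies 1 and 2, and its copies 3 and 4. For every end that he leaves open, Bob joins its copies 1 and 3, and its copies 2 and 4. A path from a terminal runs to the end where the water would spill, crosses to another copy, and retraces its steps to the terminal of that copy. The pairing is $P_2$ if $f_i=0$ and $P_3$ if $f_i=1$. This switch has $4GH(f_i)$ pipes.

\medskip\noindent{\em Gates.}
Given two switches, Alice joins terminals 3 and 4 of the first to terminals 1 and 2 of the second, respectively. The new terminals are $1,2$ of the first switch and $3,4$ of the second. This only splices hoses on her side and needs no new pipes. Closed loops may arise and are irrelevant.

In this composition $P_3$ is two parallel strands, $P_4$ is a crossing, and $P_2$ turns both sides back. So $P_3$ is neutral, two copies of $P_4$ give $P_3$, and the result is $P_2$ as soon as one of the two pairings is $P_2$. If both switches use $(j_0,j_1)=(3,4)$, the new switch represents the XOR of their functions. If both use $(3,2)$, it represents the OR.

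Up to negation of inputs and output, every gate that depends on both inputs is an XOR or an OR. For the other gates we discard the unused subformulae, and a constant is represented by a switch without pipes. By induction, $f$ is represented by a switch with at most $4\sum_iGH(f_i)$ pipes.

\medskip\noindent{\em The output.}
Number the terminals of this switch so that $(j_0,j_1)=(2,3)$. Alice connects the tap to terminal 1, leaves terminals 2 and 4 open, and connects terminal 3 to one more pipe, which Bob leaves open. The water spills on Bob's side exactly if $f(x,y)=1$.
\end{proof}

\end{document}
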